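\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hn}{\mathbf{H}^n}
\newcommand{\Hs}{\mathbf{H}^n_*}
\newcommand{\N}[1]{\lVert#1\rVert}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{A short construction of singular periodic solutions\\ in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Afeltra's theorem that, for every large $T$, the equation
$$-\Delta_{\Hn}u=u^{\frac{Q+2}{Q-2}},\qquad Q=2n+2,$$
has a positive solution on the punctured Heisenberg group with $u\circ\delta_T=T^{-\frac{Q-2}{2}}u$ and smallest period $T$. The solution minimizes the Sobolev quotient among periodic functions. It exists for every $T>1$, and its smallest period is $T$ as soon as $\log T>2\pi/\sqrt{Q-2}$.
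\end{abstract}

\section{Introduction}

Let $\Hn$ be the Heisenberg group, with sublaplacian $\Delta_{\Hn}$, dilations $\delta_\lambda$ and homogeneous dimension $Q=2n+2$. Up to normalization, the conformal factors that give the standard contact form constant positive Webster curvature are the positive solutions of
\begin{equation}\label{eq}
-\Delta_{\Hn}u=u^{\frac{Q+2}{Q-2}}.
\end{equation}
Jerison and Lee \cite{JL2} determined the entire solutions of finite energy, which are the extremals of the Sobolev inequality of $\Hn$.

For the Yamabe equation on $\R^N\setminus\{0\}$, the positive singular solutions are radial \cite{CGS}, and an ODE analysis yields the cylindrical solution and the periodic Fowler solutions. No such reduction is available on $\Hn$. Afeltra \cite[Theorem 1.1]{Af1} proved nevertheless that \eqref{eq} has a singular solution of smallest period $T$ for all $T\ge T_0$, where $T_0$ is not explicit. We prove his theorem in the following stronger form.

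\begin{theorem}\label{main}
For every $T>1$, equation \eqref{eq} has a smooth positive solution $u$ on $\Hn\setminus\{0\}$ such that $u\circ\delta_T=T^{-\frac{Q-2}{2}}u$. If
$$\log T>\frac{2\pi}{\sqrt{Q-2}},$$
then $T$ is its smallest period: $u\circ\delta_R\neq R^{-\frac{Q-2}{2}}u$ for $1<R<T$.
\end{theorem}

With $N$ in place of $Q$, the threshold is the period at which the Fowler solutions branch off the cylindrical one (see \cite{Sc}). We do not claim that it is optimal on $\Hn$.

The proof in \cite{Af1} is a Lyapunov--Schmidt reduction around an infinite sum of bubbles. It needs Lorentz space estimates, interaction estimates, the nondegeneracy of the bubble and its uniform transfer to the sum, and a Morse index argument for positivity. It also shows that the solution is close to that sum, a point we do not address.

Periodic solutions can also be obtained from Yamabe minimizers on compact quotients. This is classical in the Riemannian case \cite{Sc}; see \cite{DDGW} for the fractional one. Case and Takeuchi \cite{CT} used it to find infinitely many non-homothetic solutions on a class of CR manifolds that includes $\Hn\setminus\{0\}$. Their minimizers come from the existence theorem of \cite{JL1} together with the positive mass theorems of \cite{CCY} and \cite{CMY}, and their main theorems do not prescribe the smallest period.

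We also minimize, but use neither the existence theorem nor a positive mass theorem, and we need no asymptotic estimate. There are two things to prove: that minimizing sequences do not concentrate, and that the minimizer has no smaller period. The first follows from two pointwise inequalities for the \emph{square root of the sum of the squares} of the dilated bubbles. The second follows from Hardy's inequality and the second variation.

Section \ref{prelim} fixes the notation and states the standard facts we quote. In Section \ref{sobolev} we prove a Hardy and a Sobolev inequality for periodic functions. The former is the periodic version of an inequality of Garofalo and Lanconelli \cite{GL}. The latter comes from the IMS localization formula \cite{CFKS}; compare the inequality of Hebey and Vaugon \cite{HV} on the product of a circle and a sphere.

In Section \ref{test} we show that the periodic Sobolev constant is strictly smaller than that of $\Hn$. This is an instance of Aubin's lemma on coverings \cite{Au2}, extended to infinite coverings in \cite{AN} and treated in the CR setting by Ho and Wang \cite{HW}. The idea of summing over the deck group comes from there. The proof in \cite{HW} passes through minimizers on finite coverings and their equation; here the convexity inequality for gradients \cite[Theorem 7.8]{LL} suffices.

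Section \ref{period} deals with the smallest period. The variations used there appear in \cite{Af2}, where they show that the Morse index of a homogeneous solution grows with $T$; we apply them to the unknown minimizer. Section \ref{final} concludes with Aubin's compactness argument \cite{Au1}, in the form given in \cite{BL} and \cite{BN}.

\section{Preliminaries and notation}\label{prelim}

On $\Hn=\C^n\times\R$, with coordinates $z_j=x_j+iy_j$ and $t$, let
$$X_j=\partial_{x_j}+2y_j\partial_t,\qquad Y_j=\partial_{y_j}-2x_j\partial_t.$$
We write $\nabla=(X_1,\dots,X_n,Y_1,\dots,Y_n)$, $\dv V=\nabla\cdot V$ for $V$ with values in $\R^{2n}$, and $\Delta=\Delta_{\Hn}=\dv\nabla$. The dilations and the homogeneous norm are
$$\delta_\lambda(z,t)=(\lambda z,\lambda^2t),\qquad |(z,t)|=(|z|^4+t^2)^{1/4}.$$
Integrals are taken with respect to Lebesgue measure, and $\delta_\lambda$ has Jacobian $\lambda^Q$. For $U$ open, $S^1_{\rm loc}(U)$ is the space of real functions $u$ with $u,\nabla u\in L^2_{\rm loc}(U)$. Put
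$$\Hs=\Hn\setminus\{0\},\qquad p=\frac{2Q}{Q-2}=2+\frac2n,\qquad D_\lambda u=\lambda^n\,u\circ\delta_\lambda.$$
Then \eqref{eq} reads $-\Delta u=u^{p-1}$, the periodicity condition reads $D_Tu=u$, and
$$|D_\lambda u|^p=\lambda^Q|u|^p\circ\delta_\lambda,\qquad |\nabla D_\lambda u|^2=\lambda^Q|\nabla u|^2\circ\delta_\lambda.$$

\subsection{Quoted results}

We use the following four facts, none of which concerns periodic functions.

\begin{itemize}
\item[(A)] \emph{Sharp Sobolev inequality} (\cite{JL2}; see also \cite{FL}). There is $S>0$ such that $S\N{f}_{L^p(\Hn)}^2\le\int_{\Hn}|\nabla f|^2$ for all compactly supported $f\in S^1_{\rm loc}(\Hn)$, and the two sides are finite and equal for the bubble
$$\omega(z,t)=\big(t^2+(1+|z|^2)^2\big)^{-n/2}.$$
\item[(B)] \emph{Local compactness} \cite[Section 5]{JL1}. A bounded sequence in $S^1_{\rm loc}(U)$ has a subsequence converging in $L^2_{\rm loc}(U)$.
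\item[(C)] \emph{Local regularity and maximum principle} (\cite[Section 5]{JL1}, \cite{Bo}). If $U$ is connected, a nonnegative weak solution $u\in S^1_{\rm loc}(U)$ of \eqref{eq} is smooth, and is either positive or identically zero.
\item[(D)] \emph{Brezis--Lieb lemma} \cite{BL}. If $f_j$ is bounded in $L^p$ and $f_j\to f$ almost everywhere, then $\int|f_j|^p-\int|f_j-f|^p\to\int|f|^p$.
\end{itemize}

\subsection{Periodic functions}

Fix $T>1$ and let
$$\Omega_T=\{1\le|x|<T\},\qquad X_T=\{u\in S^1_{\rm loc}(\Hs)\mid D_Tu=u\},$$
$$s=\log|x|,\qquad \kappa=\frac{2\pi}{\log T},\qquad \theta=\kappa s.$$
The functions $s$ and $\theta$ are smooth on $\Hs$, and $\theta\circ\delta_T=\theta+2\pi$. We set
$$\N{u}_p=\N{u}_{L^p(\Omega_T)},\qquad E(u)=\int_{\Omega_T}|\nabla u|^2,\qquad W(u)=\int_{\Omega_T}u^2|\nabla s|^2.$$
Expanding the squares gives, for every $a\in\R$,
\begin{equation}\label{ims}
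E\big(u\cos(as)\big)+E\big(u\sin(as)\big)=E(u)+a^2W(u).
\end{equation}

The annuli $\delta_{T^k}\Omega_T$, $k\in\Z$, partition $\Hs$. Hence, for $g$ nonnegative or integrable,
\begin{equation}\label{unfold}
\int_{\Hn}g=\int_{\Omega_T}\sum_{k\in\Z}T^{kQ}g\circ\delta_{T^k}.
\end{equation}
If $f$ is nonnegative or locally integrable on $\Hs$ and $T^Qf\circ\delta_T=f$, the choice $g=f\mathbf{1}_{\delta_r\Omega_T}$ gives
\begin{equation}\label{shift}
\int_{\delta_r\Omega_T}f=\int_{\Omega_T}f\qquad\text{for all }r>0.
\end{equation}

\section{Hardy and Sobolev inequalities on $X_T$}\label{sobolev}

\begin{lemma}\label{hardy}
For $u\in X_T$ we have $n^2W(u)\le E(u)$.
\end{lemma}

\begin{proof}
Direct computation gives $|\nabla s|^2=|z|^2/|x|^4$ and $\Delta s=2n|\nabla s|^2$. So, with $V=u^2\nabla s$,
$$0\le|\nabla u+nu\nabla s|^2=|\nabla u|^2-n^2u^2|\nabla s|^2+n\dv V.$$
It remains to see that $\int_{\Omega_T}\dv V=0$. Take $\eta\in C_c^\infty(\Hs)$ with $\sum_k\eta\circ\delta_{T^k}=1$, and apply \eqref{unfold} to $g=\dv(\eta V)$, which has integral zero. Since $T^{Q-1}V\circ\delta_T=V$, the sum on the right is $\sum_k\dv\big((\eta\circ\delta_{T^k})V\big)=\dv V$.
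\end{proof}

\begin{lemma}\label{sob}
For $u\in X_T$ we have $S\N{u}_p^2\le E(u)+\frac{\kappa^2}{4}W(u)$.
\end{lemma}

\begin{proof}
Let $u_1=u\sin(\theta/2)$ and $u_2=u\cos(\theta/2)$. The sine vanishes on the boundary of $\Omega_T$, and the cosine on the boundary of $\delta_{\sqrt T}\Omega_T$. So (A) applies to the restriction of each $u_i$ to its annulus, extended by zero. As $D_Tu_i=-u_i$, formula \eqref{shift} applies to $|u_i|^p$ and $|\nabla u_i|^2$, and we obtain $S\N{u_i}_p^2\le E(u_i)$ for $i=1,2$. Therefore
$$S\N{u}_p^2=S\N{u_1^2+u_2^2}_{L^{p/2}(\Omega_T)}\le S\N{u_1}_p^2+S\N{u_2}_p^2\le E(u_1)+E(u_2),$$
and we conclude by \eqref{ims} with $a=\kappa/2$.
\end{proof}

By the two lemmas, the Sobolev constant of $X_T$,
$$S_T=\inf\{E(u)\mid u\in X_T,\ \N{u}_p=1\},$$
is positive. By a \emph{minimizer} we mean a nonnegative $u\in X_T$ with $\N{u}_p=1$ and $E(u)=S_T$.

\section{Construction of a test function}\label{test}

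\begin{prop}\label{strict}
For every $T>1$ we have $S_T<S$.
\end{prop}

\begin{proof}
Let $\omega_k=D_{T^k}\omega$ and
$$\Psi=\Big(\sum_{k\in\Z}\omega_k^2\Big)^{1/2}.$$
We have $\omega\le\min\{1,|x|^{-2n}\}$ and $|\nabla\omega|=2n|z|\,\omega^{1+1/n}\le2n\omega/|x|$. Hence
$$\omega_k\le\min\{T^{nk},T^{-nk}|x|^{-2n}\},\qquad |\nabla\omega_k|\le2n\omega_k/|x|,$$
so the series and its termwise gradient converge locally uniformly on $\Hs$. Since $D_T$ only shifts the index, $\Psi\in X_T$.

Now $\nabla\Psi=\Psi^{-1}\sum_k\omega_k\nabla\omega_k$, and $0<\omega_k<\Psi$ for every $k$. The Cauchy--Schwarz inequality and $p>2$ give, at every point,
$$|\nabla\Psi|^2\le\sum_k|\nabla\omega_k|^2,\qquad \Psi^p=\sum_k\omega_k^2\Psi^{p-2}>\sum_k\omega_k^p.$$
Integrating over $\Omega_T$ and using \eqref{unfold} and (A), we get
\[
E(\Psi)\le\int_{\Hn}|\nabla\omega|^2=S\N{\omega}_{L^p(\Hn)}^2<S\N{\Psi}_p^2.\qedhere
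\]
\end{proof}

\section{The second differential and the smallest period}\label{period}

\begin{prop}\label{smallest}
If a minimizer $u$ satisfies $D_Ru=u$ for some $R\in(1,T)$, then $\log T\le2\pi/\sqrt{Q-2}$.
\end{prop}

\begin{proof}
By \eqref{shift} and a change of variables,
$$\int_{\Omega_T}u^pe^{i\theta}=\int_{\delta_R\Omega_T}u^pe^{i\theta}=e^{i\kappa\log R}\int_{\Omega_T}u^pe^{i\theta}.$$
Since $0<\kappa\log R<2\pi$, this integral vanishes. Thus $\int_{\Omega_T}u^p\varphi=0$ for both $\varphi=\cos\theta$ and $\varphi=\sin\theta$. For either choice $u\varphi\in X_T$, and, $\varphi$ being bounded, Taylor's formula gives
$$\N{u(1+\e\varphi)}_p^2=1+(p-1)\e^2\int_{\Omega_T}u^p\varphi^2+O(\e^3).$$
The function $\e\mapsto E(u+\e u\varphi)-S_T\N{u+\e u\varphi}_p^2$ is nonnegative and vanishes at $0$. Its second derivative at $0$ is therefore nonnegative, that is,
$$E(u\varphi)\ge(p-1)S_T\int_{\Omega_T}u^p\varphi^2.$$
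Adding the two inequalities and using \eqref{ims} with $a=\kappa$, we find $S_T+\kappa^2W(u)\ge(p-1)S_T$. By Lemma \ref{hardy},
$$\frac2nS_T=(p-2)S_T\le\kappa^2W(u)\le\frac{\kappa^2}{n^2}S_T.$$
As $S_T>0$, this gives $\kappa^2\ge2n=Q-2$, which is the claim.
\end{proof}

\section{Proof of the main Theorem}\label{final}

\begin{lemma}\label{exists}
For every $T>1$ there is a minimizer.
\end{lemma}

\begin{proof}
Take $u_j\in X_T$ with $\N{u_j}_p=1$ and $E(u_j)\to S_T$. Replacing $u_j$ by $|u_j|$, we may assume $u_j\ge0$. By H\"older's inequality and periodicity, the sequence is bounded in $S^1_{\rm loc}(\Hs)$. By (B), a subsequence converges to some nonnegative $u\in X_T$ weakly in $S^1_{\rm loc}$, strongly in $L^2_{\rm loc}$ and almost everywhere. Let $v_j=u_j-u$ and $m=\N{u}_p^p\in[0,1]$. The three kinds of convergence, the last combined with (D), give respectively
$$E(v_j)\to S_T-E(u),\qquad W(v_j)\to0,\qquad \N{v_j}_p^p\to1-m.$$
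Applying Lemma \ref{sob} to $v_j$ and passing to the limit, we obtain
$$S_T\ge E(u)+S(1-m)^{2/p}\ge S_Tm^{2/p}+S(1-m)^{2/p}\ge S_Tm+S(1-m).$$
Since $S>S_T$ by Proposition \ref{strict}, this forces $m=1$, and then $E(u)=S_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be a minimizer. Its Euler--Lagrange equation is
$$\int_{\Omega_T}\big(\nabla u\cdot\nabla v-S_Tu^{p-1}v\big)=0\qquad\text{for all }v\in X_T.$$
Given $\varphi\in C_c^\infty(\Hs)$, take for $v$ the locally finite sum $\sum_kD_{T^k}\varphi$. By \eqref{unfold}, the equation becomes
$$\int_{\Hn}\big(\nabla u\cdot\nabla\varphi-S_Tu^{p-1}\varphi\big)=0.$$
Hence $S_T^{n/2}u\in X_T$ is a nonzero, nonnegative weak solution of \eqref{eq} on $\Hs$. It is smooth and positive by (C). If $\log T>2\pi/\sqrt{Q-2}$, its smallest period is $T$ by Proposition \ref{smallest}.
\end{proof}

\begin{thebibliography}{DDGW}

\bibitem[Af1]{Af1} C. Afeltra, \emph{Singular periodic solutions to a critical equation in the Heisenberg group}, Pacific J. Math. 305 (2020); arXiv:1908.02264.

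\bibitem[Af2]{Af2} C. Afeltra, \emph{Singular solutions of the Yamabe problem in the Heisenberg group and their bifurcation}, arXiv:2012.12706.

\bibitem[AN]{AN} K. Akutagawa, A. Neves, \emph{3-manifolds with Yamabe invariant greater than that of $\mathbb{RP}^3$}, J. Differential Geom. 75 (2007), 359--386.

\bibitem[Au1]{Au1} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. 55 (1976), 269--296.

\bibitem[Au2]{Au2} T. Aubin, \emph{The scalar curvature}, in: Differential Geometry and Relativity, Reidel, 1976, 5--18.

\bibitem[Bo]{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem[BL]{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

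\bibitem[BN]{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem[CGS]{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem[CT]{CT} J. S. Case, Y. Takeuchi, \emph{Non-homothetic complete periodic contact forms with constant Tanaka--Webster scalar curvature}, arXiv:2602.03241.

\bibitem[CCY]{CCY} J.-H. Cheng, H.-L. Chiu, P. Yang, \emph{Uniformization of spherical CR manifolds}, Adv. Math. 255 (2014), 182--216.

\bibitem[CMY]{CMY} J.-H. Cheng, A. Malchiodi, P. Yang, \emph{A positive mass theorem in three dimensional Cauchy--Riemann geometry}, Adv. Math. 308 (2017), 276--347.

\bibitem[CFKS]{CFKS} H. Cycon, R. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

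\bibitem[DDGW]{DDGW} A. DelaTorre, M. del Pino, M. d. M. Gonz\'alez, J. Wei, \emph{Delaunay-type singular solutions for the fractional Yamabe problem}, Math. Ann. 369 (2017), 597--626.

\bibitem[FL]{FL} R. Frank, E. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. 176 (2012), 349--381.

\bibitem[GL]{GL} N. Garofalo, E. Lanconelli, \emph{Frequency functions on the Heisenberg group, the uncertainty principle and unique continuation}, Ann. Inst. Fourier 40 (1990), 313--356.

\bibitem[HV]{HV} E. Hebey, M. Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et multiplicit\'e pour les probl\`emes de Nirenberg et Yamabe}, Indiana Univ. Math. J. 41 (1992), 377--407.

\bibitem[HW]{HW} P. T. Ho, K. Wang, \emph{CR Yamabe constant, CR Yamabe flow and its soliton}, arXiv:2007.02019.

\bibitem[JL1]{JL1} D. Jerison, J. M. Lee, \emph{The Yamabe problem on CR manifolds}, J. Differential Geom. 25 (1987), 167--197.

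\bibitem[JL2]{JL2} D. Jerison, J. M. Lee, \emph{Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. 1 (1988), 1--13.

\bibitem[LL]{LL} E. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem[Sc]{Sc} R. Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, in: Lecture Notes in Math. 1365, Springer, 1989, 120--154.

\end{thebibliography}

\end{document}
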